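\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\gd}{gd}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{{\bf Allowable Chains of Spheres\\ in Quantum Cosmology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero-loop Hartle-Hawking wavefunction needs a rule for choosing among
complex extrema of the action. The leading candidate is the
Kontsevich-Segal-Witten (KSW) criterion. I show that in the
Friedmann-Robertson-Walker-scalar model with a nearly flat potential there are
regular extrema on the four-ball made of a hemisphere and $n$ further spheres,
joined by necks that the scalar field itself holds open. The real part of their
action is asymptotically $2n+1$ times the usual negative value. I give an
algebraic test for which of them are KSW-allowable, and prove that within fixed
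bounds there are no other allowable extrema of this symmetry. Ordinary hilltop
and plateau potentials pass the test. For one explicit potential, infinitely
many allowable extrema match the same boundary data, with actions unbounded
below. For a slowly varying exponential potential, KSW keeps only the simplest
complex-conjugate pair within those bounds, but the Halliwell-Hartle condition
keeps arbitrarily many, contrary to a conjecture of Page.
\end{abstract}

\section{Motivation for a rule selecting complex extrema}

A zero-loop calculation of the Hartle-Hawking wavefunction \cite{HH} requires
three things:
\begin{enumerate}
\item An action, and real data on the boundary.
\item The regular classical solutions, generally complex, that match these data
and have no other boundary.
\item A rule saying which of these extrema to keep in the sum of $e^{-I}$.
\end{enumerate}

Page \cite{Page} examined Item 2 for a closed Friedmann-Robertson-Walker (FRW)
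universe with the scalar potential $V=e^{2\beta\phi}$. He argued that the branch
points of the field equations generically produce infinitely many extrema, and
he gave the asymptotic action of a family labeled by a winding number. For
Item 3 he considered the Halliwell-Hartle condition $\Re\sqrt g>0$
\cite{HalHar}, imposed along the whole time contour. He asked whether it can
always be met, and conjectured that if so it might single out the simplest
complex-conjugate pair.

Here I shall determine what this condition does for small $\beta$, and what its
stronger modern successor does for a general nearly flat potential. It turns out
that neither is enough to supply Item 3.

\section{The Kontsevich-Segal-Witten proposal}

Kontsevich and Segal \cite{KS} call a complex metric allowable if at each point
it can be diagonalized in a real basis with entries $\lambda_\mu$ obeying
\begin{equation}
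\sum_\mu|\arg\lambda_\mu|<\pi. \label{KS}
\end{equation}
Witten \cite{Witten} suggested keeping only extrema with this property. What is
known about the consequences includes the following:
\begin{enumerate}
\item The usual deSitter extremum is allowable \cite{Witten,Lehners}.
\item That extremum continues to slow-roll potentials, with a slightly complex
scalar field at its center \cite{Lyons,HHH,Janssen20}. Whether it stays
allowable through inflation has been studied numerically \cite{HJK} and in the
slow-roll expansion \cite{Maldacena,Janssen24}. These studies follow that one
branch. Earlier examples had suggested that the action is essentially unique, up
to sign and conjugation \cite{HalHH}.
\item With other topologies there are families of extrema whose weights grow
without bound, and many of them violate (\ref{KS}) \cite{Cotler}.
\end{enumerate}

Chains of spheres are an old idea \cite{KSB,HM,HalHar}. When the links are
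Giddings-Strominger wormholes \cite{GS} carrying axion charge, one gets
`necklaces' \cite{AG}. Blommaert {\em et al.} \cite{BKNU} have recently
discussed the unbounded action of necklaces and its removal by a choice of lapse
contour. Throats supported by a complex inflaton have been studied for
geometries with two boundaries \cite{CRY}.

A conserved charge cannot flow out of a regular center, so an axion necklace is
not a symmetric solution on a ball. However, the momentum of an inflaton is not
conserved. It starts from zero at the center, and after one sphere it is of the
order of the slope of the potential. I shall show that this suffices to open a
wormhole to another sphere, and that the resulting geometry can obey (\ref{KS}).
No extra field, source, or topology is needed.

\section{FRW-scalar models in conformal time}\label{model}

I use the units of \cite{Page}, with metric
$(2G/3\pi)(d\tau^2+a^2d\Omega_3^2)$, scalar field $\sqrt{3/4\pi G}\,\phi$, and
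potential $9V(\phi)/16G^2$. The field equations are
\begin{equation}
a_\tau^2-a^2\phi_\tau^2=1-a^2V,\quad
(a^3\phi_\tau)_\tau=\tfrac12a^3V',\quad
a_{\tau\tau}=-a(V+2\phi_\tau^2). \label{eom}
\end{equation}
An extremum is a solution continued along a complex contour from a regular
center, where $a=0$, $a_\tau=1$, $\phi_\tau=0$, and $\phi=\zeta$, to a point
where $a^2=b^2$ and $\phi=\chi$, with $b$ and $\chi$ real. Contours that can be
deformed into each other give the same extremum.

Define $A=a^2$, $P=a^3\phi_\tau$, and $d\xi=2\,d\tau/a$, with $\xi=x+iy$. Using
a dot for $d/d\xi$, one gets
\begin{equation}
\ddot A=A-\tfrac32VA^2,\qquad \dot\phi=\frac{P}{2A},\qquad
\dot P=\tfrac14A^2V', \label{sys}
\end{equation}
\begin{equation}
\dot A^2=A^2-VA^3+P^2. \label{con}
\end{equation}
The action and the rescaled four-volume are
\begin{equation}
I=-\frac12\int(A-VA^2)\,d\xi,\qquad W=\frac12\int A^2d\xi. \label{act}
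\end{equation}
Multiplying $V$ by a constant $V_0$ divides $A$, $P$, and $I$ by $V_0$, so I
shall normalize $V$ to be near 1. I take $b>1$ throughout, so that the boundary
is larger than the Hubble radius.

Along a contour let $\vartheta=\arg A$ and $\omega=\arg d\xi$. Choosing the
square roots so that $\Re a>0$ and $\Re d\tau>0$, Eq.~(\ref{KS}) reads
$|\omega+\vartheta/2|+\frac32|\vartheta|<\pi/2$, or
\begin{equation}
|\omega+2\vartheta|<\frac\pi2\quad\text{and}\quad
|\omega-\vartheta|<\frac\pi2. \label{KSW}
\end{equation}
An extremum is allowable if one of its contours obeys (\ref{KSW}). The
Halliwell-Hartle condition is only that $\Re(A^2d\xi)>0$, which follows from the
first inequality. Together the two inequalities imply that
\begin{equation}
|\vartheta|<\pi/3,\qquad x\text{ and }\Re W\text{ increase along the contour}.
\label{mono}
\end{equation}
The permitted values of $\omega$ form an open interval, so corners in a contour
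can be rounded.

For $V=1$ and $P=0$, the solution is the sphere
\begin{equation}
A=\sech^2(\xi/2),\qquad \int_{-\infty}^0A\,d\xi=2,\qquad
\int_{-\infty}^0A^2d\xi=\frac43. \label{sphere}
\end{equation}
In the strip $|y|\le\pi$ it reaches $A=b^2$ only at $\xi=\pm iy_b$, where
$y_b=2\arccos(1/b)$. The action from the equator $\xi=0$ to these points is
$\pm\frac i3(b^2-1)^{3/2}$.

I need two kinds of allowable path on the sphere. Since
$\vartheta=-2\arctan[\tanh(x/2)\tan(y/2)]$, we have $|\vartheta|\le|y|$. Hence
any path with $|y|<\pi/6$ and $|\omega|\le\pi/6$ obeys (\ref{KSW}). To reach the
boundary, leave the real axis along
\begin{equation}
x=-\nu g(y),\qquad g=(y_b-y)\cos^4(y/2),\qquad 0\le y\le y_b, \label{last}
\end{equation}
or along its conjugate. To first order in $\nu$, we have
$\vartheta=\nu g\tan(y/2)\ge0$ and $\omega=\pi/2+\nu g'$, so
$\omega+2\vartheta=\pi/2-\nu\cos^4(y/2)$. Thus (\ref{KSW}) holds for a small
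fixed $\nu>0$. Being strict inequalities on compact paths, these statements
survive small changes of the solution and of the endpoints.

\section{Complex classical solutions with a neck}\label{neck}

In this section I assume that $V$ is analytic on a disc of fixed, sufficiently
large radius about the starting value of $\phi$, and that on this disc
\begin{equation}
|V-1|\le\epsilon,\qquad M\equiv\sup|V'|\le\epsilon. \label{flat}
\end{equation}
All estimates refer to $\epsilon\to0$ and are uniform in the potential and the
data. A zero of $\dot A$ will be called an equator if $A$ is near 1 there, and a
throat if $A$ is small.

\subsection{From the center to an equator}

With a suitable origin for $\xi$, the regular solution obeys
\begin{equation}
A=4e^\xi-\frac32\int_{-\infty}^\xi\sinh(\xi-\xi')\,VA^2d\xi',
\end{equation}
together with the integrals of the last two equations (\ref{sys}) from $P=0$ and
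$\phi=\zeta$. For $x\le-L$ with $L$ large, this system is a contraction. Its
solution is analytic in $e^\xi$ and in $\zeta$, and has
$A=4e^\xi[1+O(e^\xi)]$.

By continuous dependence, the solution tends to (\ref{sphere}) on compact
subsets of the strip that avoid the poles $\pm i\pi$. There is therefore an
equator at $\xi=o(1)$, at which
\begin{equation}
\phi=\zeta+O(M),\qquad P=\tfrac13V'(\zeta)+o(M),\qquad I=-\tfrac13+o(1).
\label{first}
\end{equation}

\subsection{From a throat to the two neighboring equators}

Now put a throat at $\xi=0$, with $\phi=\phi_*$ and $A=A_*=qe^{i\gamma}$, where
$0<q\le\epsilon$ and $|\gamma|\le2\pi/3$. The constraint gives
\begin{equation}
P_*=i\sigma A_*[1+O(q)],\qquad\sigma=\pm1. \label{Pstar}
\end{equation}
For small constants $c$ and $\rho$, let $\mathcal N$ be the rectangle
$|x|\le\ln(\rho/q)$, $|y|\le\pi$, with the discs $|\xi\mp i\pi/2|<c$ removed and
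with cuts along $x=0$, $|y|>\pi/2$. This region is simply connected, and on it
$|\cosh\xi|$ is comparable to $e^{|x|}$. Each of its points can be reached from 0
by a path of bounded length in $|x|\le1$, followed by a horizontal segment.

Suppose that along such a path $|A/(A_*\cosh\xi)-1|\le\frac12$ and $\phi$ stays
in the disc. Then
\begin{equation}
A=A_*\cosh\xi-\frac32\int_0^\xi\sinh(\xi-\xi')\,VA^2d\xi' \label{volt}
\end{equation}
and Eqs.~(\ref{sys}) give successively
\begin{align}
A&=A_*\cosh\xi\,[1+O(qe^{|x|})], \label{nA}\\
P&=P_*+O(Mq^2e^{2|x|}), \label{nP}\\
\phi&=\phi_*+\tfrac{i\sigma}2\gd\xi+O(q\ln q^{-1}+M), \label{nphi}
\end{align}
where $\gd\xi=\int_0^\xi\sech\xi'\,d\xi'$. For the last line one integrates
$\dot\phi=\frac{i\sigma}2\sech\xi+O(q)+O(Mqe^{|x|})$. Given $c$, choose $\rho$
small and the disc large enough to contain the leading term of (\ref{nphi}) with
room to spare. The estimates then improve on what was supposed, so they hold on
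all of $\mathcal N$. For $\gamma=0$ the leading terms are the
Giddings-Strominger wormhole.

On the right, put $\tilde\xi=\xi-\ln(8/A_*)$. At fixed $\tilde\xi$,
Eq.~(\ref{nA}) becomes $A=4e^{\tilde\xi}[1+O(e^{\tilde\xi})]+O(q^2)$, while
$P\to0$ and $V\to1$. Every limit of such solutions solves (\ref{sys}) and
(\ref{con}) with $V=1$, $P=0$, and this asymptotic form, so it is
$\sech^2(\tilde\xi/2)$. The convergence extends over the sphere by continuous
dependence. On compact parts of the sphere $P=O(q+M)$, so $\phi$ changes there by
only $O(q+M)$. The left side is the same, with $\tilde\xi=\xi+\ln(8/A_*)$.

Thus there is an equator on each side. Since $\gd\xi\to\pm\pi/2$ as
$x\to\pm\infty$, the data on the two equators are
\begin{align}
\phi_\pm&=\phi_*\pm i\sigma\pi/4+O(q\ln q^{-1}+M), \label{stepphi}\\
P_\pm&=P_*\pm\tfrac13V'(\phi_\pm)+o(M). \label{stepP}
\end{align}
Equation (\ref{stepP}) follows from (\ref{sys}) and (\ref{sphere}) by dominated
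convergence, because $A=O(e^{-|\tilde x|})$ between an equator and the throat,
and $V''=O(M)$ by Cauchy's estimate. In the same way, from one equator to the
other,
\begin{equation}
\Delta I=-\tfrac23+o(1),\qquad\Delta W=\tfrac43+o(1). \label{stepI}
\end{equation}

\subsection{From an equator to the next throat}\label{forward}

Conversely, start at an equator $\tilde\xi=0$ with data $\phi_-$ and
$|P_-|\le\epsilon$. Fix a small $\eta$, and take $L$ so large that $|A|<\eta$ at
$\tilde\xi=L$. Follow the real axis beyond $L$ for as long as $|P|\le\eta|A|$.

The constraint gives $\dot A/A=-1+O(|A|+|P/A|^2)$, so $|A|$ falls exponentially.
For $\xi'\le\xi$, Eq.~(\ref{sys}) then gives
$P(\xi')=P(\xi)+O(M|A(\xi')|^2)$. It follows that
$\int(|A|+|P/A|)\,d\xi=O(\eta)$. Hence $\phi$ and $\arg A$ change by $O(\eta)$,
and $\phi$ stays in the disc. At the end $\xi_1\le\infty$ of this interval,
dominated convergence gives
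\begin{equation}
P(\xi_1)=P_-+\tfrac13V'(\phi_-)+o(M). \label{Pone}
\end{equation}

If $\xi_1=\infty$, then $P(\xi_1)=0$ and the geometry closes off. Integrating
vertically shows that $A=4e^{-\tilde\xi}[1+O(\eta)]$ on the whole half-strip
$\tilde x\ge L$, $|\tilde y|\le\pi$.

If $\xi_1$ is finite, then $|P|=\eta|A|$ there and both are $o(1)$. Divide $A$
and $P$ by $|P(\xi_1)|$. On bounded ranges of $\xi-\xi_1$, away from zeros of
$A$, the equations tend to $\ddot A=A$, $\dot P=0$, and $\dot A^2=A^2+P^2$. For
either sign $\sigma$, the solution of these is $A_*\cosh(\xi-\xi_*)$ with
$A_*=-i\sigma P$. Choose $\sigma$ so that
$|\arg(-i\sigma P(\xi_1))|\le7\pi/12$, and choose $\xi_*$ so that
$\Im(\xi_1-\xi_*)=\gamma+O(\eta)$. The zero of $\dot A$ at $\xi_*$ is simple, so
the exact solution has a throat within $o(1)$ of it. Our starting equator is then
the left equator of this throat, and (\ref{stepphi})--(\ref{stepI}) carry the
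solution to the next one.

\section{Chains of spheres}\label{chains}

Consider entire potentials, real on the real axis, such that
\begin{equation}
V=1+\delta f(\phi)+o(\delta)\qquad(\delta\to0^+) \label{family}
\end{equation}
uniformly on compact sets. Fix $b>1$ and $\chi$. For a `word'
$\sigma_1\ldots\sigma_n$ of $n\ge0$ signs, define
\begin{equation}
\phi_j=\chi-\frac{i\pi}2\sum_{k=j+1}^n\sigma_k\quad(0\le j\le n),\qquad
s_k=\frac23\sum_{j=0}^{k-1}f'(\phi_j)\quad(1\le k\le n). \label{word}
\end{equation}
Suppose that $s_k\ne0$ and $\sigma_k\Im s_k\ge0$ for all $k$, so that
$|\arg(-i\sigma_ks_k)|\le\pi/2$.

Let $\zeta$ range over a small fixed disc about $\phi_0$, and let $s_k(\zeta)$ be
$s_k$ with each $\phi_j$ shifted by $\zeta-\phi_0$. By (\ref{first}),
(\ref{Pone}), (\ref{stepphi}), and (\ref{stepP}), induction on $k$ shows that the
solution passes through a $k$th throat of sign $\sigma_k$, with
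$P_*=\delta[s_k(\zeta)+o(1)]$. It then reaches an equator with
$\phi=\phi_k+\zeta-\phi_0+o(1)$.

On the last sphere, $A=b^2$ has a simple root near each of
$\tilde\xi=\pm iy_b$, and there $\phi-\chi=\zeta-\phi_0+o(1)$. Throats, equators,
and these roots are simple zeros, so this is an analytic function of $\zeta$. By
Rouch\'e's theorem it has exactly one zero in the disc. Adding up the action
gives the following result.

\medskip\noindent{\bf (A)} {\em If $s_k\ne0$ and $\sigma_k\Im s_k\ge0$ for all
$k$, then for all sufficiently small $\delta$ the word gives two extrema matching
$(b,\chi)$. They have $n$ necks, central value $\zeta=\phi_0+o(1)$, throats with
$A_*=-i\sigma_k\delta s_k+o(\delta)$, and action}
\begin{equation}
I=-\frac{2n+1}3\pm\frac i3(b^2-1)^{3/2}+o(1). \label{action}
\end{equation}

The empty word gives the usual pair. Complex conjugation reverses all the
$\sigma_k$ and the sign in (\ref{action}). Restoring the scale $V_0$, a chain has
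$|e^{-I}|=\exp[(2n+1+o(1))/3V_0]$, so each neck increases the weight by an
exponentially large factor.

\section{Allowable classical solutions}

\subsection{Allowable contours through a neck}\label{through}

Suppose that $|\gamma|\le\pi/3-\kappa$ with a fixed $\kappa>0$. Cross the neck
along the curve $\sinh\xi=re^{-i\gamma/2}$ with $r$ real, which is
\begin{equation}
\tan y=-\tan(\gamma/2)\tanh x. \label{curve}
\end{equation}
On it $\cosh^2\xi=1+r^2e^{-i\gamma}$ and $d\xi=e^{-i\gamma/2}dr/\cosh\xi$. For
the leading term of (\ref{nA}), $\vartheta$ therefore lies between $\gamma/2$ and
$\gamma$, and $\omega=\gamma/2-\vartheta$. Hence
\begin{equation}
|\omega+2\vartheta|\le\tfrac32|\gamma|,\qquad
|\omega-\vartheta|\le\tfrac32|\gamma|.
\end{equation}
The error in (\ref{nA}) changes $\vartheta$ by $O(\rho)$, so (\ref{KSW}) holds in
$\mathcal N$ once $\rho\ll\kappa$.

The curve meets the two spheres at $|\tilde x|=\ln(8/\rho)$, with
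$|\tilde y|=|\gamma|/2+o(1)<\pi/6$. From there, nearly horizontal segments lead
to the real points with $|\tilde\xi|=1$, and they are allowable by
Section~\ref{model}. Use the real axis on the rest of each sphere, and finish
with (\ref{last}). Since $|\arg(-i\sigma s)|<\pi/3$ is the same as
$\sigma\Im s>|s|/2$, we obtain the test:

\medskip\noindent{\bf (B)} {\em The extrema in {\rm(A)} are KSW-allowable for all
sufficiently small $\delta$ if}
\begin{equation}
\sigma_k\Im s_k>\tfrac12|s_k|\qquad(k=1,\ldots,n). \label{test}
\end{equation}

\subsection{Completeness of the list}

Now fix a compact set $K$ and a number $B>b^2$. Call a contour bounded if
$\phi\in K$, $|A|\le B$, and $\Re W\le B$ along it. Take any sequence
$\delta\to0$ of extrema with bounded allowable contours, and pass to a
subsequence on which $\zeta$ converges. I shall follow each contour, using
(\ref{mono}). Near the center $A\approx4e^\xi$, so we may take $|y|<\pi/2$ until
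$x=-L$.

On a sphere, consider the rectangle $|\tilde x|\le L$, $|\tilde y|\le\pi$, with
small discs about $\pm i\pi$ removed. The contour cannot go back to the left. It
cannot reach the top or bottom, where $A$ is nearly negative, or the discs, on
whose edges $|A|>B$. So it either ends near $\pm iy_b$, or leaves on the right
with $|\tilde y|<\pi/3+O(e^{-L})+o(1)$.

Suppose it leaves. If the geometry closed off as in Section~\ref{forward}, the
contour would be trapped in a half-strip where $|A|<1$, and could never end. So
there is a throat, and we can choose $\sigma$ to make $|\gamma|\le\pi/2+o(1)$.
Taking $L=\ln(8/\rho)+1$, the contour enters $\mathcal N$ at
$y=\tilde y+\gamma$, which lies between $-\pi$ and $\pi$.

On $y=\pm\pi$ and on the cuts, $\cosh\xi$ is negative. There
$|\vartheta|\ge\pi/2-O(\rho)-o(1)$, so the contour cannot reach them. Near
$\pm i\pi/2$ the real part of (\ref{nphi}) grows logarithmically, so for $c$
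small enough the condition $\phi\in K$ keeps the contour out of the discs. It
cannot end in $\mathcal N$, where $A=O(\rho)$. It must therefore cross $x=0$ at
$|y|<\pi/2$. There $\vartheta=\gamma+o(1)$, which forces
\begin{equation}
|\gamma|\le\pi/3+o(1). \label{nec}
\end{equation}
It then enters the rectangle of the next sphere, and the argument repeats.

By (\ref{stepI}), each sphere adds $4/3+o(1)$ to $\Re W$, so the number of necks
is bounded. On a further subsequence the word is fixed. Since $\phi=\chi$ at the
end, (\ref{stepphi}) shows that the equators have the limiting values
(\ref{word}), and (\ref{stepP}) shows that $P_*/\delta\to s_k$. Then
(\ref{Pstar}) and (\ref{nec}) give $\sigma_k\Im s_k\ge|s_k|/2$. If these
inequalities are strict, the uniqueness in Rouch\'e's theorem identifies the
extremum with one in (A). The sequence was arbitrary, so we have shown:

\medskip\noindent{\bf (C)} {\em For fixed $b$, $\chi$, $K$, and $B$ and
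sufficiently small $\delta$, every extremum with a bounded allowable contour
belongs to one of finitely many words, each obeying
$\sigma_k\Im s_k\ge|s_k|/2$ for all $k$. Unless one of these words gives
equality, the extremum is one of those in {\rm(B)}.}
\medskip

Any chain with a neck has $|\Im\phi_{n-1}|=\pi/2$. So if $K$ lies inside the
strip $|\Im\phi|<\pi/2$, only the usual pair remains, whatever $f$ may be. The
one-neck examples below show that no wider strip will do. Restrictions on
imaginary scalar fields have been advocated on other grounds
\cite{Lehners22,MMM}, and (C) shows how strong one must be to restore uniqueness
here.

\section{FRW-scalar models with extra allowable extrema}

\subsection{Quadratic examples, $V=1\mp\delta\phi^2$}

For the hilltop $f=-\phi^2$, the word with all $\sigma_k=+1$ has
\begin{equation}
s_k=\frac{4k}3\left[-\chi+\frac{i\pi}4(2n-k+1)\right].
\end{equation}
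The test (\ref{test}) is tightest at $k=n$, and it holds whenever
$n+1>4|\chi|/(\sqrt3\,\pi)$. Thus for any $(b,\chi)$ the number of allowable
extrema grows without bound as $\delta\to0$.

For $f=+\phi^2$ with $\chi\ne0$, no word with a neck passes. If $\phi_0$ is real,
then so is $s_1\ne0$. If it is not, the test forces every $\sigma_k$ to have the
sign of $\Im\phi_0$, and $\phi_n$ cannot be real.

\subsection{Plateau example, $V=(1-e^{-\lambda\phi})^2$}

For a boundary value $\phi_b$ far out on the plateau, shift $\phi$ by $\phi_b$.
This gives (\ref{family}) with $\delta=e^{-\lambda\phi_b}$,
$f=-2e^{-\lambda\phi}$, and $\chi=0$. The word $\sigma_1=+1$ has
$s_1=\frac43\lambda e^{i\pi\lambda/2}$, so it is allowable if
$\sin(\pi\lambda/2)>\frac12$.

For the $\alpha$-attractors studied in \cite{HJK}, $\lambda=2/\sqrt\alpha$. Hence
for $36/25<\alpha<36$ there are allowable extrema whose weight is, to leading
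order in the exponent, the cube of the usual one. For the Starobinsky value
$\alpha=1$, every word has real $s_1\ne0$, and no chain with a neck passes.

\subsection{An example with infinitely many allowable extrema}\label{inf}

So far $n$ has been fixed as $\delta\to0$. The estimates become uniform in $n$
for the entire hilltop potential
\begin{equation}
V=1+\delta f,\qquad
f=\frac{1-e^{\phi^2}}{\phi^2}=-\int_0^1e^{u\phi^2}du. \label{Vinf}
\end{equation}
For $y>0$, $f'(-iy)=2iy\int_0^1ue^{-uy^2}du$ is positive imaginary. In any
vertical strip $f$ is bounded, and $f'=-2\phi^{-3}$ up to exponentially small
terms as $\Im\phi\to-\infty$. So there are constants $r$ and $C$ such that, for
every integer $m\ge1$,
\begin{equation}
|\arg f'-\pi/2|\le\pi/8,\qquad|f'|\ge m^{-3}/C\qquad
\text{for }|\phi+i\pi m/2|\le r. \label{sector}
\end{equation}
On the larger discs about these points, (\ref{flat}) holds with
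$\epsilon=O(\delta)$ and $M\le C\delta m^{-3}$.

Let $|\chi|\le r/4$ and $|\zeta-\chi+i\pi n/2|\le r/4$. Label the spheres
$m=n,n-1,\ldots,0$, and suppose inductively that the equators from $n$ down to
$m\ge1$ lie in the discs (\ref{sector}). By (\ref{first}), (\ref{stepP}), and
(\ref{Pone}), the momentum on leaving sphere $m$ is
\begin{equation}
\frac{2\delta}3\sum_{l=m}^n\left[f'(\phi^{(l)})+o(l^{-3})\right],
\end{equation}
where $\phi^{(l)}$ is the value on equator $l$, and the errors are uniform in $l$
and $n$.

For small $\delta$ each term is nonzero and has phase within $\pi/6$ of $\pi/2$,
so the same is true of the sum. Hence there is a throat with $\sigma=+1$,
$|\gamma|\le\pi/6+o(1)$, and $q=O(\delta m^{-2})$. The errors in
(\ref{stepphi}), summed over all the necks, are at most a constant times
\begin{equation}
\sum_{m=1}^\infty\delta m^{-2}\ln(m^2/\delta)=O(\delta\ln\delta^{-1}).
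\end{equation}
For small $\delta$ this keeps the next equator in its disc, which completes the
induction.

Rouch\'e's theorem now fixes $\zeta$ as before, and Section~\ref{through} applies
to every neck with $\kappa=\pi/8$. Nothing in the required smallness of $\delta$
depends on $n$. Therefore:

\medskip\noindent{\bf (D)} {\em For any compact interval of $b>1$, there is a
$\delta_0>0$ with the following property. For the potential {\rm(\ref{Vinf})}
with any fixed $0<\delta<\delta_0$, any $b$ in that interval, and any
$|\chi|\le r/4$, there is a KSW-allowable extremum with $n$ necks for every
$n\ge0$. Its action obeys $\Re I_n=-(2n+1)[\frac13+o(1)]$ as $\delta\to0$,
uniformly in $n$. In particular, the sum of $e^{-I}$ over the allowable extrema
diverges.}

\section{FRW-scalar models with the potential\\ $V=e^{2\beta\phi}$}

For this potential, scaling lets us set $\chi=0$, so that Page's variable
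$w=a^2V$ has the boundary value $w_b=b^2$.

\subsection{Small $\beta$ and the KSW criterion}

Equation (\ref{family}) holds with $\delta=\beta$ and $f=2\phi$, so $s_k=4k/3$
for every word. By (A), all $2^n$ words of length $n$ give extrema for small
$\beta$. Since every $s_k$ is real and nonzero, (B) and (C) imply:

\medskip\noindent{\bf (E)} {\em For fixed $w_b>1$, fixed sufficiently large
bounds $K$ and $B$, and sufficiently small $\beta>0$, exactly two extrema have
bounded allowable contours. They are the simplest complex-conjugate pair, which
tends to deSitter space as $\beta\to0$.}

\subsection{Small $\beta$ and the Halliwell-Hartle condition}

The weaker condition is marginal at leading order, so we need one more order in
$\beta$. Take all $\sigma_k=+1$, so that $V(\phi_j)=e^{-i\pi\beta(n-j)}$.

First I find the phase of the momentum $P_k$ at the $k$th throat. With
$p=\dot A/A$, Eqs.~(\ref{sys}) and (\ref{con}) give the identity
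\begin{equation}
\frac d{d\xi}\left(p-\frac{p^3}3\right)
=-\frac{V^2A^2}2-\frac{VP^2}{2A}+\frac{P^4}{A^4}.
\end{equation}
Integrate it over the part $|\tilde x|\le\frac23\ln\beta^{-1}$ of a complete
sphere, where $|A|$ is comparable to $e^{-|\tilde x|}$ and $P=O(\beta)$. The last
two terms contribute $O(\beta^{4/3})$. At the ends $p=\pm1+O(\beta^{2/3})$, so
$p-p^3/3=\pm\frac23+O(\beta^{4/3})$. The rest of the sphere, out to the throats
or the center, contributes $O(\beta^{4/3})$ to $\int A^2d\xi$. Hence
$\frac12\int V^2A^2d\xi=\frac43+O(\beta^{4/3})$.

On sphere $j$, the ratio $[V/V(\phi_j)-1]/\beta$ is bounded and tends to zero at
fixed $\tilde\xi$. By dominated convergence, $P$ therefore increases across that
sphere by
\begin{equation}
\frac\beta2\int VA^2d\xi=\frac{4\beta}{3V(\phi_j)}+o(\beta^2).
\end{equation}
Summing over $j<k$ gives
\begin{equation}
|P_k|=\tfrac43k\beta+o(\beta),\qquad
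\arg P_k=\tfrac\pi2(2n-k+1)\beta+o(\beta). \label{phase}
\end{equation}

Next I refine the $k$th neck. Restrict $\mathcal N$ to $|x|\le2$, and shrink the
excluded discs to radius $c'\beta^{1/3}$, with $c'$ small and fixed. As long as
$V$ is bounded, (\ref{volt}) gives $A=A_*\cosh\xi+O(\beta^2)$, so $|A|$ is at
least of order $\beta^{4/3}$. Then $P=O(\beta)$ and
$\dot\phi=O(\beta^{-1/3})$, so $V=1+O(\beta^{2/3})$, which closes the estimate.
Iterating (\ref{volt}) once gives
\begin{equation}
A=A_m+O(\beta^{8/3}),\qquad
A_m=A_*\cosh\xi+A_*^2\left[1-\tfrac12\cosh\xi-\tfrac12\cosh^2\xi\right].
\end{equation}
In particular, $\arg A$ and $\arg A_m$ differ by $O(\beta^{4/3})$.

The even function $A_m$ has simple zeros at $\pm\xi_0$, where
$\xi_0=i\pi/2+O(\beta)$. Let $W_m=\frac12\int_0^\xi A_m^2d\xi$ and
$\Delta=W_m(\xi_0)-W_m(-\xi_0)$. Integrating along the imaginary axis,
\begin{align}
\Delta&=i\left[\frac\pi4A_*^2+\left(\frac43-\frac\pi4\right)A_*^3\right]
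+O(\beta^4)\nonumber\\
&=-\frac{i\pi}4P_k^2-\frac43P_k^3+O(\beta^4),
\end{align}
where I used $P_k^2=-A_*^2+VA_*^3$ and $A_*=-iP_k+O(\beta^2)$. With
(\ref{phase}), this gives
\begin{equation}
\Re\Delta=|P_k|^2\beta\left[\frac{\pi^2}4(2n-k+1)-\frac{16}9k+o(1)\right].
\label{margin}
\end{equation}
This is positive for every $k\le n$, because $2n-k+1>k$ and $\pi^2/4>16/9$.

Put $d=\frac14\Re\Delta$ and $W_1=-\frac12\Delta+(1+i)d$, so that $\Re W_1=-d$.
In the $W_m$-plane, take the polygon that comes horizontally from the left to
$W_1$, goes straight through 0 to $-W_1$, and leaves horizontally to the right.
Since $d$ is of order $\beta^3$ and $|\Delta|$ is of order $\beta^2$, the ratio
$\Re dW_m/|dW_m|$ is everywhere at least a positive constant times $\beta$.

It remains to lift this polygon to the $\xi$-plane. As $\beta\to0$,
$W_m/|P_k|^2$ tends to $-(2\xi+\sinh2\xi)/8$, and the rescaled polygon tends to
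the image of the path
\begin{equation}
-\infty-\tfrac{i\pi}2\ \to\ -\tfrac{i\pi}2\ \to\ \tfrac{i\pi}2\ \to\
+\infty+\tfrac{i\pi}2.
\end{equation}
Away from the two corners the limiting map is locally invertible, so the polygon
lifts to a nearby path for $|x|\le1$.

Near $-\xi_0$ we have $W_m+\frac12\Delta\approx\frac16P_k^2(\xi+\xi_0)^3$, and
the cube root of this quantity is a conformal coordinate. Along the polygon its
argument decreases from about $3\pi$ to about $3\pi/2$, and its modulus is at
least $d$. So $\arg(\xi+\xi_0)$ goes from about $\pi$ to about $\pi/2$, joining
the two sides of the corner. The lift avoids the cut and stays at least a
constant times $\beta^{1/3}$ from $-\xi_0$. The other corner follows because
$W_m$ is odd.

The margin of order $\beta$ exceeds the phase error $O(\beta^{4/3})$, so the
exact solution has $\Re(A^2d\xi)>0$ on this path. For $|x|\ge1$, continue
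horizontally. There (\ref{nA}) gives $A\approx|P_k\sinh x|$, which is nearly
positive, and the path arrives within $o(1)$ of the real axes of the neighboring
spheres. Finishing with (\ref{last}), we obtain:

\medskip\noindent{\bf (F)} {\em For every $w_b>1$ and every $N$, and for all
sufficiently small $\beta>0$, the chains with all $\sigma_k=+1$ and
$n=0,1,\ldots,N$ obey $\Re\sqrt g>0$ along an entire contour. They have
$\Re I=-(2n+1)/3+o(1)$.}
\medskip

So the Halliwell-Hartle condition does not single out the simplest pair, and the
extra extrema that it admits have greater weight.

\subsection{$\beta=1$ example}

Page also asked whether the condition can always be met. The exact solution for
$\beta=1$ \cite{GHM,Page} shows that it cannot. With $t=\int a\,d\tau$,
Eqs.~(\ref{eom}) give $w_{tt}=0$ and $(a^4)_{tt}=8-12w$. Writing $V_c$ for the
potential at the center, we get $w=2V_ct$ and $a^2=2tv$, where $v^2=1-w/2$ and
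$v=1$ at the center. Then, for every contour,
\begin{equation}
W=\int a^2dt=\frac4{V_c^2}\left(\frac2{15}-\frac{v^3}3+\frac{v^5}5\right).
\end{equation}
If $w_b>2$, then $v$ is imaginary at the boundary, and $V_c^2=w_b^2v^2/b^4$ is
negative. Hence $\Re W=8/(15V_c^2)<0$. No extremum with $w_b>2$ obeys
$\Re\sqrt g>0$ along its whole contour, and so none is KSW-allowable either.

\section{Summary}

\begin{itemize}
\item Nearly flat potentials have regular extrema on the four-ball that are
chains of spheres, with $\Re I\approx-(2n+1)/3V_0$.

\item The KSW criterion admits a chain if it passes the test (\ref{test}). Within
fixed bounds, and apart from marginal cases, it admits no other FRW extrema.

\item The criterion does not in general leave a unique pair. Hilltop and plateau
potentials have allowable chains that outweigh the usual extremum, and the
potential (\ref{Vinf}) has infinitely many for the same boundary data. Within the
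same bounds, requiring $|\Im\phi|$ to stay below a constant less than $\pi/2$
removes them.

\item For the exponential potential, the Halliwell-Hartle condition keeps
arbitrarily many extrema at small $\beta$, and none at $\beta=1$ with $w_b>2$. At
small $\beta$, the KSW criterion makes the selection that Page conjectured, among
bounded contours.

\item The chain results hold for sufficiently small $\delta$ at fixed $b$. I have
not estimated how small, or followed the chains to the end of inflation. The
throats of a given chain are much larger than the Planck length if
$V_0\ll\delta$, but in Section~\ref{inf} the smallest throat eventually becomes
Planckian as $n$ grows. I have also not determined whether any particular
integration contour picks up these extrema. What has been shown is that
allowability of the metric cannot by itself exclude them.
\end{itemize}

\end{document}
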